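\documentclass[12pt]{article}
\usepackage{anysize,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Synchronization and separation in the\\ Johnson schemes: a linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aljohani, Bamberg and Cameron conjectured that, for $n$ large in terms of $k$,
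the Johnson scheme $J(n,k)$ is non-separating only if some Steiner system
$S(t,k,n)$ exists. They proved this for $k=4$. Cherkashin and Shubin recently
proved it for all $k$, with a threshold at least exponential in $k$.

We prove the conjecture for $n\ge Ck$, where $C$ is an absolute constant. This
is best possible apart from the value of $C$. In this range, a clique and a
coclique attaining the clique--coclique bound must be a Steiner system and the
family of all $k$-sets through a fixed $t$-set, in some order. It follows that
the scheme is non-synchronizing exactly when a large set of Steiner systems
exists.
\end{abstract}

\section{The definitions}

Let $V$ be the set of $k$-subsets of $[n]=\{1,\ldots,n\}$. A \emph{family} is a
subset of $V$, and the \emph{distance} between $x,y\in V$ is
$d(x,y)=|x\setminus y|$. The \emph{Johnson scheme} $J(n,k)$ consists of the
zero-one matrices $A_0,\ldots,A_k$, where $A_i$ records the pairs at distance
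$i$. For $I\subseteq\{1,\ldots,k\}$, the graph $\Gamma_I$ joins the pairs whose
distance is in $I$. Unless we name another graph, the words \emph{edge},
\emph{degree}, \emph{connected} and \emph{component} refer to $\Gamma_{\{1\}}$
and its induced subgraphs.

A clique and a coclique of $\Gamma_I$ have sizes whose product is at most
$\binom nk$. Following~\cite{abc}, we call the scheme \emph{non-separating} if
this bound is attained in some $\Gamma_I$ which is neither null nor complete.
We call it \emph{non-synchronizing} if some such graph has equal clique and
chromatic numbers. These notions come from the theory of automata, by way of
permutation groups; see \cite{acs,survey}.

A \emph{tiling} of $J(n,k)$ is a pair $(\cA,\cB)$ of families, each with at
least two members, such that no non-zero distance occurs in both and
$|\cA|\,|\cB|=\binom nk$. So the scheme is non-separating if and only if it has
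a tiling. We always let $\cA$ be the family with the larger minimum distance,
and write
\[m+1=\hbox{the minimum distance of }\cA,\qquad t=k-m,\qquad N=n-k.\]
Thus $m,t\ge1$, and no two members of $\cB$ are at distance $m+1$.

\section{Steiner systems and the main theorem}

A \emph{Steiner system} $S(t,k,n)$ is a family covering each $t$-set exactly
once, and a \emph{large set} is a partition of $V$ into such systems. For a
$t$-set $T$, the \emph{$t$-star} $S(T)$ is the family of all $k$-sets containing
$T$. A Steiner system $S(t,k,n)$ and a $t$-star form a tiling.

Aljohani, Bamberg and Cameron~\cite{abc} conjectured that, for $n\ge G(k)$, a
tiling exists only if a Steiner system does, and they settled the case $k=4$.
Cherkashin and Shubin~\cite{cs} deduced the conjecture from the theorem of Deza,
Erd\H{o}s and Frankl~\cite{def}. Their threshold is not explicit, and the
argument needs it to be at least exponential in $k$. Our main result is the
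following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, if $n\ge\min\{Ck,20k^2\}$, then in
every tiling $(\cA,\cB)$ of $J(n,k)$ the family $\cA$ is a Steiner system
$S(t,k,n)$ and $\cB$ is a $t$-star.
\end{theorem}

\begin{cor}\label{sync}
If $n\ge\min\{Ck,20k^2\}$, then
\begin{enumerate}
\item $J(n,k)$ is non-separating if and only if an $S(t,k,n)$ exists for some
$t$ with $0<t<k$;
\item $J(n,k)$ is non-synchronizing if and only if a large set of systems
$S(t,k,n)$ exists for some $t$ with $0<t<k$.
\end{enumerate}
\end{cor}

The linear order cannot be improved. The theorem fails for $n=2k$, where $\cA$
can be a complementary pair and $\cB$ any maximal intersecting family. The first
part of the corollary fails for $(n,k)=(3l,2l)$, since $J(3l,2l)\cong J(3l,l)$
is non-separating, while a Steiner system needs $n\ge2k$.

When $\cB$ has diameter at most $m$, the family $\cA$ is a
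\emph{diameter-perfect code} in the sense of Ahlswede, Aydinian and
Khachatrian~\cite{aak}. Such codes have just been classified by Wang, Li and
Shi, building on the solution of Delsarte's conjecture on perfect
codes~\cite{ezz}. Their proof is partly computational. We use it only in the
range $Ck\le n<20k^2$, in the following form.

\begin{theorem}[{\cite[Corollaries 1.6 and 1.7]{wls}}]\label{wls}
Let $n\ge2k$, let $\cA$ have minimum distance $m+1\ge2$, and put $t=k-m$.
\begin{enumerate}
\item If $|\cA|\,|\cB|=\binom nk$ for a family $\cB$ of diameter at most $m$,
then $\cA$ is an $S(t,k,n)$, and $n\ge(t+1)(m+1)$.
\item If $t,m\ge2$ and every $(t+2)$-set meets exactly one member of $\cA$ in at
least $t+1$ points, then $\cA$ is the system $S(5,8,24)$.
\end{enumerate}
\end{theorem}

The difficulty in Theorem~\ref{main} is that the distances in $\cA$ and $\cB$
might interlace in any pattern. Most of the paper is devoted to the next
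statement.

\begin{prop}\label{structure}
If $n\ge\min\{Ck,20k^2\}$ and $(\cA,\cB)$ is a tiling, then every component of
$\cB$ is a $t$-star.
\end{prop}

Section~\ref{s:easy} proves this when $N\ge20mk$, and Section~\ref{s:hard} when
$N<20mk$. In Section~\ref{s:proof} we apply it twice, to $J(n,k)$ and to
$J(n,t)$, to see that there is only one component.

\section{Background}

We recall the facts we need from Delsarte's theory \cite{delsarte,gm}, for
$n\ge2k$. It is convenient to list the eigenvalues of $A_1$ in
\emph{increasing} order. They are
\[\theta_u=uN-(u+1)(k-u)\quad(0\le u\le k),\qquad\hbox{and}\qquad
N-k\le\theta_{u+1}-\theta_u\le n.\]
The projection $E_u$ onto the $\theta_u$-eigenspace has rank
$\binom n{k-u}-\binom n{k-u-1}$, which we write as $p_u\binom nk$. The image of
$E_k$ consists of the constant functions.

Let $\binom ki r_i(u)$ be the eigenvalue of $A_i$ on the image of $E_u$, and put
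$\omega_u(i)=r_i(u)/\binom Ni$. The $(x,y)$ entry of $E_u$ is
$p_u\omega_u(d(x,y))$. The formula for the Eberlein polynomials says that
\begin{equation}\label{rs}
r_j=\sum_{i=0}^j(-1)^{j-i}\binom ji s_i,\qquad\hbox{where}\qquad
s_j(u)=\binom uj\binom{N-k+u+j}j\Big/\binom kj.
\end{equation}
Equivalently, $s_j=\sum_i\binom ji r_i$. We have $s_0=1$ and
\begin{equation}\label{srec}
(\theta_u-\theta_j)s_j(u)=(j+1)(k-j)s_{j+1}(u).
\end{equation}
So $s_j(u)$ is a polynomial of degree $j$ in $\theta_u$, which is zero for $u<j$
and positive for $u\ge j$. The characteristic functions of the $(k-j)$-stars
span the space of functions $h$ with $E_uh=0$ for all $u<j$. On this space,
\begin{equation}\label{ray}
\ip{A_1h}h\ge\theta_j\|h\|^2.
\end{equation}

Now fix a tiling $(\cA,\cB)$, and put $\mu(u)=\|E_u\one_\cA\|^2/|\cA|$. Equality
in the clique--coclique bound implies that every image of $\cB$ under $S_n$ has
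exactly one member in $\cA$, and that
\begin{equation}\label{orth}
E_u\one_\cB=0\quad\hbox{whenever $u<k$ and $\mu(u)>0$.}
\end{equation}
The number
$\alpha_i=\sum_u\mu(u)r_i(u)=\ip{A_i\one_\cA}{\one_\cA}/\bigl(\binom ki|\cA|\bigr)$
is non-negative, and is positive exactly when the distance $i$ occurs in $\cA$.
Put
\begin{equation}\label{phi}
\phi_j=\sum_u\mu(u)s_j(u)=1+\sum_{i>m}\binom ji\alpha_i.
\end{equation}
The same calculation for a single vertex gives $\sum_up_us_j(u)=1$ for all $j$.

Our first lemma is a form of the Bonferroni inequalities.

\begin{lemma}\label{bonf}
Fix $u\le\ell\le k$. Put $\kappa_u=1$ and
$\kappa_{i+1}=\kappa_i(i+1)(k-i)/(\theta_{i+1}-\theta_u)$. If $\ell-u$ is odd,
then $\mu(u)s_u(u)\ge\sum_{i=u}^\ell(-1)^{i-u}\kappa_i\phi_i$. If $\ell-u$ is
even, then $p_us_u(u)\le\sum_{i=u}^\ell(-1)^{i-u}\kappa_i$.
\end{lemma}

\begin{proof}
By \eqref{srec} and Newton's interpolation formula,
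$\sum_{i=u}^\ell(-1)^{i-u}\kappa_is_i$ is the polynomial of degree $\ell$ which
equals $s_u(u)$ at $\theta_u$ and vanishes at the other points among
$\theta_0,\ldots,\theta_\ell$. Beyond $\theta_\ell$ its sign is $(-1)^{\ell-u}$.
Sum it against $\mu$ and against $p$.
\end{proof}

The second lemma shows that the missing distance $m+1$ confines most edges to
stars.

\begin{lemma}\label{key}
Any family $\cX\subseteq\cB$ can be partitioned into connected classes, each
contained in a $t$-star, with at most $mk|\cX|$ edges between different classes.
\end{lemma}

\begin{proof}
We may assume that $\cX$ is connected. Distances change by at most $1$ along an
edge, so $\cX$ has diameter at most $m$. Order $\cX$ linearly. For $x\in\cX$,
let $b(x)$ be the member $b$ for which the pair $(d(x,b),b)$ is
lexicographically greatest, and call this pair the \emph{key} of $x$. Classify
$x$ by $b(x)$ and $x\cap b(x)$. Since $|x\cap b(x)|\ge t$, each class lies in a
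$t$-star.

Take an edge from $x$ to $x'=x-i+j$, where the key of $x'$ is at most that of
$x$, and put $b=b(x)$. Then $d(x',b)\le d(x,b)$. If $j\notin b$, this forces
$i\notin b$, so $x'\cap b=x\cap b$ and $b(x')=b$. Thus an edge between classes
has $j\in b\setminus x$, which leaves at most $mk$ choices of $(i,j)$ for each
$x$. Finally, split each class into its components.
\end{proof}

A $t$-star is a copy of $J(N+m,m)$, which has degree $mN$. So $\cB$ has average
degree at most $mN+2mk$.

\section{The case $N\ge20mk$}\label{s:easy}

We prove Proposition~\ref{structure} in this case in three steps.

\paragraph{Step 1} $E_u\one_\cB=0$ for $u<m$.

Take $\ell=u+1$ in Lemma~\ref{bonf}. Since $\phi_u=\phi_{u+1}=1$ and
$\kappa_{u+1}\le mk/(N-k)<1$, we get $\mu(u)>0$. Now apply \eqref{orth}.

\paragraph{Step 2} Call a $t$-star \emph{heavy} if more than $2/3$ of its
members lie in $\cB$. Distinct heavy stars are at distance at least $2$.

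Suppose that $S(T)$ and $S(T')$ are heavy and $1\le\delta=|T\setminus T'|\le m+1$.
Choose uniformly a pair of $m$-sets $F,F'$ disjoint from $T\cup T'$ with
$|F\setminus F'|=m+1-\delta$. Then $T\cup F$ is uniformly distributed over a
proportion at least $1-mk/N\ge0.95$ of $S(T)$, so it lies in $\cB$ with
probability greater than $1/2$. The same holds for $T'\cup F'$. These two sets
are at distance $m+1$, a contradiction. So $\delta\ge m+2$, and the stars are at
distance at least $\delta-m\ge2$.

\paragraph{Step 3} $\cB$ is the union of the heavy stars.

Subtract the characteristic functions of the heavy stars from $\one_\cB$. The
result is $h=\one_\cL-\one_{\mathcal H}$, where $\cL$ is the part of $\cB$
outside these stars and $\mathcal H$ is the part of these stars outside $\cB$.
By Step 1, $E_uh=0$ for $u<m$.

The second largest eigenvalue of $J(N+m,m)$ is $mN-N-m$. Hence a subfamily of a
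$t$-star with density at most $2/3$ has average degree at most $mN-N/3$. This
applies to the part of $\mathcal H$ in each heavy star, and to each class in the
partition of $\cL$ given by Lemma~\ref{key}. Edges between $\cL$ and $\mathcal H$
contribute negatively to $\ip{A_1h}h$. So \eqref{ray} and Step 2 give
\[(mN-2mk)\|h\|^2\le\theta_m\|h\|^2\le\ip{A_1h}h\le(mN-N/3+2mk)\|h\|^2.\]
Since $N>12mk$, we have $h=0$, as required.\qed

\section{The case $N<20mk$}\label{s:hard}

Here $n<20k^2$, so the hypothesis is $n\ge Ck$. Put
\[c=k/N,\qquad a=cm,\qquad \gamma=1/5000,\qquad \eta=\gamma/1000.\]
By the choice of $C$, we may take $c$ smaller than any given absolute constant.
Since $a>1/20$, we may then take $m$ larger than any given absolute constant. We
do both without further comment. All implied constants are absolute.

The plan is as follows. We first show that $\cB$ misses a long run of distances.
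This splits $\cB$ into well-separated clusters, and we show that each cluster
inherits \eqref{orth} for small $u$. That is enough to identify the clusters.

\subsection{Two estimates}

From \eqref{phi} we obtain a version of the Johnson bound:
\begin{equation}\label{johnson}
\phi_{i+1}-1\ge\frac{i+1}{i-m}(\phi_i-1)\qquad(m<i<k).
\end{equation}

\begin{lemma}\label{sat}
If $m\le j\le\min\{k,1.1m\}$ and $\phi_j\le2$, then $\mu(u)>0$ for all
$u\le j-50a$.
\end{lemma}

\begin{proof}
By \eqref{phi} and \eqref{johnson}, $0\le\phi_i-1\le2^{i-j}$ for $i\le j$. Choose
$\ell\in\{j-1,j\}$ with $\ell-u$ odd. The two parts of Lemma~\ref{bonf}, for
$\ell$ and $\ell-1$ respectively, give
\[\mu(u)s_u(u)\ge p_us_u(u)-\kappa_\ell-\sum_{i=u}^\ell2^{i-j}\kappa_i
\ge p_us_u(u)-3\sum_{i=u}^\ell2^{i-j}\kappa_i.\]
Here $\kappa_i\le(2a)^{i-u}/(i-u)!$, so the last sum is at most $2^{u-j}e^{4a}$.
Also
\[p_us_u(u)=\frac{N-k+2u+1}{N+u+1}\prod_{l=1}^u\frac{N-k+u+l}{N+l}
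\ge(1-c)^{u+1}\ge e^{-2a}.\]
Finally, $j-u\ge50a\ge2+10a$, so $2^{j-u}>3e^{6a}$.
\end{proof}

Put $m_1=\lceil m-50a\rceil$. Taking $j=m$ in the lemma, we have
\begin{equation}\label{low}
E_u\one_\cB=0\quad\hbox{for }u<m_1,\qquad\hbox{and}\qquad
\theta_{m_1}\ge(1-52c)mN.
\end{equation}

\begin{lemma}\label{pos}
If $D\le2m$ and $D+\gamma m/20\le u\le k$, then
$r_D(u)\ge(1-O(c))^Ds_D(u)>0$. If also $u<k$, then
$\omega_u(0)>\omega_u(1)>\cdots>\omega_u(D)>0$.
\end{lemma}

\begin{proof}
Put $q_i=(i+1)(k-i)r_{i+1}(u)/r_i(u)$ for $i<D$. The three-term recurrence of
the scheme gives $q_0=\theta_u$ and
\[q_i=\theta_u-i(n-2i)-i^2(N-i+1)(k-i+1)/q_{i-1}.\]
We have $i(n-2i)\le\theta_i+O(mk)$ and $\theta_u-\theta_i\ge\gamma mN/40$. If
$q_{i-1}\ge\gamma mN/80$, the last term is $O(mk)$. So by induction
$q_i\ge(1-O(c))(\theta_u-\theta_i)\ge\gamma mN/80$. Comparison with \eqref{srec}
proves the first claim. The second follows by induction from the same
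recurrence, written as
\[(k-i)(N-i)\bigl(\omega_u(i)-\omega_u(i+1)\bigr)
=(\theta_k-\theta_u)\omega_u(i)+i^2\bigl(\omega_u(i-1)-\omega_u(i)\bigr).\qedhere\]
\end{proof}

\subsection{A gap in the distances}

In this subsection and the next we assume that $k\ge1.4m$.

\begin{lemma}\label{gap}
Every integer $D$ with $m+\eta m\le D\le m+\gamma m$ is a distance in $\cA$, and
so is not a distance in $\cB$.
\end{lemma}

\begin{proof}
The average degree of $\cB$ is at most $(m+2a)N$. So $E_u\one_\cB\ne0$ for some
$u$ with $\theta_u\le(m+2a)N$. This $u$ is at most $m+4a$, and $\mu(u)=0$ by
\eqref{orth}. Put $j=m+\lceil54a\rceil\le m+74a$. Lemma~\ref{sat} shows that
$\phi_j>2$, and then \eqref{johnson} gives $\phi_{j+1}/\phi_j\ge m/(148a)$.

Let $\bar\theta_i$ be the mean of $\theta_u$ with respect to the weights
$\mu(u)s_i(u)$. By \eqref{srec},
\[\bar\theta_i-\theta_i=(i+1)(k-i)\phi_{i+1}/\phi_i.\]
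Since $k-j\ge k/4$, this gives $\bar\theta_j-\theta_j\ge mN/592$. Passing from
$i$ to $i+1$ multiplies the weights by an increasing function of $u$ which is
non-negative on their support, so $\bar\theta_{i+1}\ge\bar\theta_i$. Hence, for
$j\le i<D$,
\[\bar\theta_i-\theta_i\ge mN/592-\gamma mn\ge6\gamma mN.\]
On the other hand, $\theta_u-\theta_i\le3\gamma mN$ for such $i$ when
$u\le m+2\gamma m$. Put
\[\psi_i=\sum_{u\le m+2\gamma m}\mu(u)s_i(u),\qquad
\lambda_i=\frac{3\gamma mN}{(i+1)(k-i)}\ge\frac\gamma c,\qquad
\Lambda=\phi_j\prod_{i=j}^{D-1}\lambda_i.\]
We have shown that $\phi_{i+1}\ge2\lambda_i\phi_i$ and
$\psi_{i+1}\le\lambda_i\psi_i$ for $j\le i<D$. Also $\psi_i\le\phi_i\le\phi_j$
for $i\le j$, and $D-j\ge\eta D/3$. Therefore, with $\xi=(c/\gamma)^{\eta/3}$,
\[\phi_D\ge2^{\eta D/3}\Lambda,\qquad
\psi_i\le\xi^{D-i}\Lambda\quad(0\le i\le D).\]
In the sum $\alpha_D=\sum_u\mu(u)r_D(u)$, use Lemma~\ref{pos} for
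$u>m+2\gamma m$, and \eqref{rs} for the other $u$. We obtain
\begin{align*}
\alpha_D&\ge(1-O(c))^D(\phi_D-\psi_D)-\sum_{i=0}^D\binom Di\psi_i\\
&\ge\Lambda\Bigl((1-O(c))^D\bigl(2^{\eta D/3}-1\bigr)-(1+\xi)^D\Bigr).
\end{align*}
This is positive, because $c$ and $\xi$ are small and $D$ is large.
\end{proof}

\subsection{Clusters}

Call a connected family $\cW\subseteq\cB$ \emph{wide}, with \emph{kernel} $T$,
if it lies in the $t$-star $S(T)$ and has average degree at least $(1-\eta)mN$.

\begin{lemma}\label{sweep}
Let $\cW$ and $\cW'$ be wide, with kernels $T$ and $T'$.
\begin{enumerate}
\item For each $y\in V$ there is $x\in\cW$ with
$(1-3\eta)m\le d(x,y)-|T\setminus y|\le m$.
\item There are $x\in\cW$ and $x'\in\cW'$ with
$d(x,x')\le|T\setminus T'|+4\eta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x\in\cW$ and an ordering $i_1,\ldots,i_m$ of $x\setminus T$ uniformly at
random. Choose $j_1,\ldots,j_m\in[n]$ uniformly and independently. For
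$l=1,\ldots,m$ in turn, replace $i_l$ by $j_l$ if this produces a neighbour of
the current set lying in $\cW$, and otherwise do nothing. Each step is a
symmetric Markov chain on the ordered members of $\cW$, so it preserves the
uniform distribution. Each step therefore succeeds with probability at least
$(1-\eta)N/n\ge1-2\eta$.

The successful points $j_l$ are distinct and lie in $x\setminus T$ at the end.
In expectation, at least $(1-2\eta-c)m$ of them lie outside $y$, which proves
the first claim. For the second, run the process in $\cW$ and $\cW'$ with the
same points $j_l$. In expectation, at least $(1-4\eta)m$ steps succeed in both.
\end{proof}

Let $\cK$ be a maximal set of kernels of wide families subject to
$|T\setminus T'|>m+\gamma m/2$ for distinct $T,T'\in\cK$. For $T\in\cK$, put
\[R=\lfloor\gamma m/5\rfloor,\qquad
\Omega_T=\{y\in V:|T\setminus y|\le R\},\qquad \cC_T=\cB\cap\Omega_T.\]
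We call the families $\cC_T$ \emph{clusters}. Let $\cL$ be the rest of $\cB$.

\begin{lemma}\label{regions}
Each $y\in\cC_T$ has $|T\setminus y|<4\eta m$. The families $\cL$ and $\Omega_T$
$(T\in\cK)$ are at distance at least $3$ from one another. If $\cL$ is
non-empty, its average degree is less than $\theta_{m_1}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{gap} and~\ref{sweep}, each $y\in\cB$ has
$|T\setminus y|<4\eta m$ or $|T\setminus y|>\gamma m$. This proves the first
claim, and separates $\cL$ from $\Omega_T$. For $y\in\Omega_T$ and
$y'\in\Omega_{T'}$ we have $|T\setminus T'|\le R+d(y,y')+(m+R)$, so
$d(y,y')\ge\gamma m/10$ if $T\ne T'$.

Let $\cW'$ be wide with kernel $T'$. By maximality, some $T\in\cK$, the kernel
of $\cW$ say, has $|T\setminus T'|\le m+\gamma m/2$. By Lemma~\ref{sweep}, some
$x'\in\cW'$ is within distance $m+\gamma m$ of a member of $\cW$. As $\cW$ is
connected, Lemma~\ref{gap} shows that all of $\cW$ is at distance less than
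$m+\eta m$ from $x'$. Lemma~\ref{sweep} now gives $|T\setminus x'|<4\eta m$, so
$x'\in\cC_T$. Thus $\cL$ contains no wide family. By Lemma~\ref{key} and
\eqref{low}, its average degree is at most $(1-\eta)mN+2mk<\theta_{m_1}$.
\end{proof}

Fix $T\in\cK$. For a function $h$ on $V$, let $h_j$ be its restriction to the
\emph{layer} $\{y:|T\setminus y|=j\}$, extended by zero, and define $h_{\ge j}$
similarly. Say that $h$ has \emph{type} $\beta$ if it lies in the isotypic
component for the symmetric group on $[n]\setminus T$ labelled by the partition
$(N+m-\beta,\beta)$. Every function is an orthogonal sum of functions of
different types. Types are preserved by $A_1$, by each $E_u$, and by restriction
to layers.

There are three kinds of edge.
\begin{itemize}\itemsep0pt
\item Exchanges of two points outside $T$ form copies of $J(N+m,m+j)$ on layer
$j$. They act on type $\beta$ as the scalar $(m+j-\beta)(N-j-\beta)-\beta$.
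\item Exchanges inside $T$ form a graph of degree at most $jk$ on layer $j$.
\item The edges between layers $j$ and $j+1$ form a biregular graph, of norm
\[\sqrt{(t-j)(N-j)(j+1)(m+j+1)}\le\sqrt c\,N(m+j+1).\]
\end{itemize}
So, for $h$ of type $\beta$,
\begin{equation}\label{form}
\ip{A_1h}h=N\sum_j\Bigl(m+j-\beta+O\bigl(\sqrt c\,(m+j)\bigr)\Bigr)\|h_j\|^2.
\end{equation}

Let $\cU_T$ be the span of the functions of type at most $6\eta m$, and put
$U=m+\gamma m/20$. The next lemma is a discrete form of Agmon's decay estimate
for eigenfunctions in a potential well.

\begin{lemma}\label{agmon}
Let $E$ be a sum of distinct projections $E_u$ with $u\le U$, and let
$g\in\cU_T$. Then there are $w\in E\cU_T$, and $h\in\cU_T$ supported on
$\Omega_T$, such that
\[Eh=Eg,\qquad \|h-w\|\le m^{-2}\|w\|,\qquad \|A_1(h-w)\|=O(N/m)\|w\|.\]
\end{lemma}

\begin{proof}
First let $w\in\cU_T$ be a $\theta_u$-eigenvector with $u\le U$, and let
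$R/2\le j\le R$. By \eqref{form} and $\theta_u\le uN$,
\[\frac{\gamma mN}{30}\|w_{\ge j}\|^2\le\ip{(A_1-\theta_u)w_{\ge j}}{w_{\ge j}}
=-\ip{A_1w_{j-1}}{w_j}\le2\sqrt c\,mN\|w_{\ge j-1}\|\,\|w_{\ge j}\|.\]
Thus $\|w_{\ge j}\|\le\frac12\|w_{\ge j-1}\|$, and $\|w_{\ge R}\|/\|w\|$ is
exponentially small in $m$. Summing over at most $U+1$ eigenspaces, we get
$\|w_{\ge R}\|\le m^{-2}\|w\|$ for all $w\in E\cU_T$.

Let $\Pi$ denote restriction to $\Omega_T$. On $E\cU_T$, the map $E\Pi$ is within
$m^{-2}$ of the identity, and so is invertible. Choose $w\in E\cU_T$ with
$E\Pi w=Eg$, and put $h=\Pi w$. Then $A_1(w-h)$ differs from $(A_1w)_{\ge R+1}$
only by the contributions of $w_R$ and $w_{R+1}$ along the edges between layers
$R$ and $R+1$. These have norm $O(mN)m^{-2}\|w\|$. So does $(A_1w)_{\ge R+1}$,
since $A_1w\in E\cU_T$ and $\|A_1w\|\le2mN\|w\|$.
\end{proof}

\begin{lemma}\label{local}
The family $\cL$ is empty. Moreover, $E_u\one_{\cC_T}=0$ for all $T\in\cK$ and
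all $u\le U$ with $\mu(u)>0$.
\end{lemma}

\begin{proof}
Write $\one_{\cC_T}=f_T+g_T$, with $f_T\perp\cU_T$ and $g_T\in\cU_T$. Apply
Lemma~\ref{agmon} to $g_T$, with $E=\sum_{u<m_1}E_u$, to obtain $w_T$ and $h_T$.
Put
\[h=\one_\cL+\sum_{T\in\cK}(f_T+h_T),\qquad M=A_1-\theta_{m_1}I.\]
Then $Eh=E\one_\cB=0$, so $\ip{Mh}h\ge0$ by \eqref{ray}. No edges join $\cL$ and
the various $\Omega_T$, and $f_T$ and $h_T$ involve different types. So
$\ip{Mh}h$ is the sum of the values of this form on $\one_\cL$, the $f_T$ and
the $h_T$.

Each of these values is negative unless the function is zero. For $\one_\cL$
this is Lemma~\ref{regions}. The function $f_T$ lives on layers $j<4\eta m$ and
has types $\beta>6\eta m$, so the claim follows from \eqref{form} and
\eqref{low}. For $h_T$, we have $\ip{Mw_T}{w_T}\le-(N-k)\|w_T\|^2$, and
replacing $w_T$ by $h_T$ changes the form by $O(N/m)\|w_T\|^2$. Hence all these
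functions vanish. In particular, $\cL=\varnothing$ and $\one_{\cC_T}\in\cU_T$.

Now let $u\le U$ with $\mu(u)>0$, noting that $U<k$. Apply Lemma~\ref{agmon} to
$\one_{\cC_T}$ with $E=E_u$, to obtain new functions $h_T$, and put
$h=\sum_Th_T$. By \eqref{orth}, $E_uh=E_u\one_\cB=0$, and so
\[\|(A_1-\theta_uI)h\|\ge(N-k)\|h\|.\]
But the functions $(A_1-\theta_uI)h_T$ have disjoint supports and norms
$O(N/m)\|h_T\|$, so the left side is $O(N/m)\|h\|$. Hence $h=0$, and
$E_u\one_{\cC_T}=E_uh_T=0$ for each $T$.
\end{proof}

\subsection{Identifying the clusters}

We drop the assumption $k\ge1.4m$. The next proof uses a standard fact about
multilinear polynomials (compare~\cite{ns}): if $P$ is the set of variables in a
monomial of top degree, then every zero-one assignment outside $P$ extends to a
zero-one point at which the polynomial is non-zero.

\begin{lemma}\label{diam}
Suppose that $\cX\subseteq\cB$ has diameter $D\le1.4m$, and that
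$E_u\one_\cX=0$ for $u<m_1$. Then $D\le m$.
\end{lemma}

\begin{proof}
Suppose not, so that $D\ge m+2$. Take $x,y\in\cX$ at distance $D$. Write
$x=\{i_1,\ldots,i_k\}$ with $x\setminus y=\{i_1,\ldots,i_D\}$, and choose
distinct points $j_1,\ldots,j_k$ outside $x\cup y$. For $I\subseteq[k]$, let
$x_I$ be obtained from $x$ by replacing $i_l$ with $j_l$ for all $l\in I$.

Since $\one_\cX$ is a linear combination of $(k-m_1)$-stars, $\one_\cX(x_I)$ is
a multilinear polynomial of degree at most $k-m_1$ in the characteristic vector
$z$ of $I$. It vanishes unless $I\subseteq[D]$, because
$d(x_I,y)=D+|I\setminus[D]|$. So it equals
$G(z_1,\ldots,z_D)\prod_{l>D}(1-z_l)$, where $G(0)=1$ and $\deg G\le s:=D-m_1$.
Define $y_I$ and $G'$ in the same way from $y$, using the same points $j_l$. For
$I,I'\subseteq[D]$ we have $d(x_I,y_{I'})=D-|I\cap I'|$.

Let $P$ be the set of variables in a top-degree monomial of $G$. Setting these
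variables to zero in $G'$ leaves a non-zero polynomial of degree at most $s$. So
there is $I'\subseteq[D]\setminus P$ with $y_{I'}\in\cX$ and
$|I'|\ge D-2s\ge D-m-1$. Choose $I\setminus P$ to consist of exactly $D-m-1$
points of $I'$, and complete $I$ inside $P$ so that $x_I\in\cX$. Then
$d(x_I,y_{I'})=m+1$, a contradiction.
\end{proof}

\begin{lemma}\label{perfect}
If $\cB$ has diameter at most $m$, then $\cB$ is a $t$-star.
\end{lemma}

\begin{proof}
By Theorem~\ref{wls}, $\cA$ is an $S(t,k,n)$ and $n\ge(t+1)(m+1)$. So
$|\cB|=\binom{n-t}m$. If the inequality is strict, Wilson's
theorem~\cite{wilson} says that the only families of this size and diameter at
most $m$ are the $t$-stars. If equality holds, then $t,m\ge2$ because $n\ge Ck$.
In that case the $k$-sets meeting a given $(t+2)$-set in at least $t+1$ points
form a family of diameter at most $m$ and size $\binom{n-t}m$. Each such family
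therefore has exactly one member in $\cA$. Theorem~\ref{wls} gives
$(n,k)=(24,8)$, contrary to $n\ge Ck$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure} for $N<20mk$]
If $k\le1.4m$, apply \eqref{low} and Lemmas~\ref{diam} and~\ref{perfect} to
$\cB$. So assume that $k>1.4m$. By Lemmas~\ref{regions} and~\ref{local}, $\cB$
is the union of the clusters, and no edge joins two of them. Let $\cC$ be a
cluster. Its diameter is at most $m+8\eta m$, and $E_u\one_\cC=0$ for $u<m_1$ by
Lemmas~\ref{sat} and~\ref{local}. So its diameter is at most $m$, by
Lemma~\ref{diam}. We must show that $\cC$ is a $t$-star.

\paragraph{Step 1} A quadratic form.

Put $\tau(i)=\sum_{u>U}\mu(u)\omega_u(i)$. The matrix
$\sum_u\mu(u)p_u^{-1}E_u$ has entry $\alpha_i/\binom Ni$ at distance $i$. This
is $1$ for $i=0$, and $0$ for $1\le i\le m$. So, for $h$ supported on a family
of diameter at most $m$,
\[Q(h):=\|h\|^2-\sum_{x,y}\tau(d(x,y))h(x)h(y)
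=\sum_{u\le U}\frac{\mu(u)}{p_u}\|E_uh\|^2\ge0.\]
Lemma~\ref{local} gives $Q(\one_\cC)=0$.

If $\mu(u)=0$ for $U<u<k$, then $\tau$ is the constant
$\mu(k)=|\cA|/\binom nk$. Then $Q(\one_\cC)=0$ says that
$|\cC|=\binom nk/|\cA|=|\cB|$, and Lemma~\ref{perfect} applies. So we may
assume, by Lemma~\ref{pos}, that
\[\tau(0)>\tau(1)>\cdots>\tau(m)>0.\]
A zero of a positive semidefinite form lies in its radical. So if
$\cX\subseteq\cY$, where $\cY$ has diameter at most $m$ and $Q(\one_\cX)=0$, then
\begin{equation}\label{radical}
\sum_{x\in\cX}\tau(d(x,y))=\one_\cX(y)\qquad\hbox{for all }y\in\cY.
\end{equation}

\paragraph{Step 2} If $x,x'\in\cC$, $i\in x\setminus x'$ and
$j\in x'\setminus x$, then the transposition $(i\,j)$ preserves $\cC$.

Let $\mathcal P_{ij}$ consist of the $(k-1)$-sets $z$ avoiding $i$ and $j$ with
$z+i\in\cC$ and $z+j\notin\cC$. Replace $z+j$ by $z+i$ for every
$z\in\mathcal P_{ji}$. This is the shifting operation of Erd\H{o}s, Ko and
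Rado~\cite{ekr}, and it does not increase the diameter. It decreases $Q$ by
\[2\sum_{z\in\mathcal P_{ji}}\ \sum_{z'\in\mathcal P_{ij}}
\bigl(\tau(d(z,z'))-\tau(d(z,z')+1)\bigr),\]
where $d(z,z')=|z\setminus z'|\le m-1$ in every term. Since $Q\ge0$, one of the
two index sets is empty. By symmetry, we may assume that
$\mathcal P_{ji}=\varnothing$. Then $x'=z+j$ with $z+i\in\cC$. Subtracting the
instances of \eqref{radical} for $\cX=\cY=\cC$ at $z+i$ and $z+j$ gives
\[\sum_{z'\in\mathcal P_{ij}}\bigl(\tau(d(z,z'))-\tau(d(z,z')+1)\bigr)=0.\]
So $\mathcal P_{ij}$ is empty too, as required.

\paragraph{Conclusion of the proof} Call two points equivalent if exchanging
them preserves $\cC$. By Step 2, each symmetric difference $x\triangle x'$ of
members of $\cC$ lies in one equivalence class. For fixed $x$, any two sets
$x\triangle x'$ and $x\triangle x''$ either meet or have union
$x'\triangle x''$, so they all lie in the same class. Hence
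\[\cC=\{y\in V:T_0\subseteq y\subseteq T_1\},\qquad\hbox{where }
T_0=\bigcap\cC,\quad T_1=\bigcup\cC.\]
The diameter of this family is $\min\{k-|T_0|,\,|T_1|-k\}$.

If $k-|T_0|\le m$, then $\cC$ lies in a $t$-star, and \eqref{radical} with
$\tau>0$ shows that it is the whole star. Otherwise $|T_1|-k\le m$. Taking
complements in $T_1\setminus T_0$ then shows that $\cC$ is isometric to a family
of $m$-subsets of an $(m+k)$-set, and hence to a proper subfamily of a $t$-star.
Since $Q$ depends only on distances, this contradicts \eqref{radical}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{structure}, $\cB$ is the disjoint union of the stars $S(T)$
for $T$ in some family $\mathcal T$ of $t$-sets. Let $\cY$ be the family of
$t$-sets contained in members of $\cA$. Each is contained in just one member, so
\[|\mathcal T|\,|\cY|=\frac{|\cB|}{\binom{n-t}m}\,|\cA|\binom kt=\binom nt.\]
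If $|\mathcal T|=1$, then $\cY$ consists of all $t$-sets and we are done. So
suppose that $|\mathcal T|\ge2$.

No non-zero distance occurs in both $\mathcal T$ and $\cY$. Otherwise some
permutation carries two members of $\mathcal T$ into $\cY$. The images of their
two stars are disjoint and both meet $\cA$, whereas an image of $\cB$ has only
one member in $\cA$.

Thus $\mathcal T$ and $\cY$ form a tiling of $J(n,t)$. The distance $1$ occurs
in $\cY$, so $\cY$ is the second family of this tiling. Since $t<k$,
Proposition~\ref{structure} applies to it, and every component of $\cY$ has a
point common to all its members. But the $t$-subsets of a member of $\cA$ form a
connected subfamily of $\cY$ with no common point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sync}]
The first part is immediate. For the second, a large set is a colouring of
$\Gamma_{\{1,\ldots,k-t\}}$ with $\binom{n-t}{k-t}$ colours, and a $t$-star is a
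clique of this size.

Conversely, take a clique and a colouring with equally many colours in a graph
$\Gamma_I$ which is neither null nor complete. By the clique--coclique bound,
each colour class forms a tiling with the clique. If the clique is a Steiner
system $S(t,k,n)$, then the colour classes partition $V$ into $t$-stars, which
is shown to be impossible in \cite[Section 2]{abc}. So the clique is a $t$-star,
and the colour classes form a large set.
\end{proof}

\section{Projective planes}

Cherkashin and Shubin~\cite{cs} state their result in terms of the graph: for
large $n$, if the clique--coclique bound is attained in a non-trivial
$\Gamma_I$, then $I$ or its complement is $\{1,\ldots,m\}$ for some $m$. This
statement cannot have a linear threshold. As noted in~\cite{abc}, a projective
plane of order $k-1$ and a $2$-star attain the bound in $\Gamma_{\{k-1\}}$ when
$n=k^2-k+1$. Theorem~\ref{main} shows that, for large $k$, there is no later
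exception.

\begin{cor}
Let $k\ge C+1$ and $n>k^2-k+1$. In every tiling of $J(n,k)$, the non-zero
distances in $\cB$ are exactly $1,\ldots,m$, and those in $\cA$ are exactly
$m+1,\ldots,k$. The bound on $n$ is sharp whenever $k-1$ is a prime power.
\end{cor}

\begin{proof}
Theorem~\ref{main} applies, and the claim for a $t$-star is clear. Let
$0\le l<t$. The blocks of $\cA$ through an $l$-set, with that set removed, form
a regular family of $(k-l)$-sets on $n-l$ points. By a theorem of Lov\'asz
(see~\cite{furedi}), a regular intersecting family of $j$-sets has at most
$j^2-j+1$ points. So two of these $(k-l)$-sets are disjoint, and the distance
$k-l$ occurs in $\cA$.
\end{proof}

\section{Conclusion}

For $n\ge Ck$, the questions of separation and synchronization for $S_n$ acting
on $k$-sets are now equivalent to existence questions in design theory.
Keevash's theorems on Steiner systems and large sets \cite{keevash,keevash2}
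reduce both to the divisibility conditions when $n$ is much larger.

We have not determined the best constant. Our $C$ is effective but enormous, and
the range $2k<n<\min\{Ck,20k^2\}$ is not covered. Theorem~\ref{main} does have
exceptions there. The paper~\cite{abc} gives examples with $(n,k)=(7,3)$,
$(8,3)$, $(9,4)$, $(11,5)$ and $(12,5)$, and $S(5,8,24)$ forms a tiling with the
$8$-sets meeting a fixed $7$-set in at least $6$ points. All of these have
$n\le3k$. Does Theorem~\ref{main} hold whenever $n>3k$?

\end{document}
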